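\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\Div}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\pagestyle{plain}
\title{Weak Factorization with Parameters Requires Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak factorization theorem joins two birational smooth projective
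varieties by a path of GIT wall-crossings along which no orbifold
appears. We show that its natural extension from paths to balls, for
torus quotients with normal crossing boundary, is false in every
dimension $d\ge 4$. For $d=4$ we give an explicit $5$-sphere of GIT
quotients of $(\PP^1)^{11}$ which involves no orbifolds but cannot be
filled without them. In large dimension the extension remains false
when orbifolds of any prescribed bounded order are allowed.
\end{abstract}
\maketitle

\section{Statements of Results}

All varieties are complex. Fix $d\ge1$ and put $K=\C(x_1,\dots,x_d)$.
By a \emph{model} of $K$ we mean a stack $\cX=[M/T]$, where a torus
$T$ acts on a smooth variety $M$, together with an identification
$\C(M)^T=K$, such that
\begin{enumerate}
\item there is a good quotient $M\to M/\!/T$ which is generically a
$T$-torsor, and $M/\!/T$ is projective;
\item the zeros and poles of $x_1,\dots,x_d$ on $M$ form a simple
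normal crossing divisor $D$.
\end{enumerate}
We do not assume that $M$ is toric, and the rank of $T$ is arbitrary.
We write $\cX'\le\cX$ if there is an open embedding $\cX'\to\cX$
inducing the identity of $K$. A \emph{family of models} over a
topological space $\Theta$ assigns a model $\cX_\theta$ to each
$\theta\in\Theta$, in such a way that $\cX_{\theta'}\le\cX_\theta$ for
all $\theta'$ near $\theta$. This is how semistable loci behave when a
linearization varies (\cite{DH}, \cite{Th}). Here, however, $M$ and
$T$ may also change from one part of $\Theta$ to another.

The models free of orbifold phenomena are those whose stabilizers are
all connected. If such a model has a geometric quotient, it is a smooth
projective variety. If it has a stabilizer $\C^*$, the normal weights
there are $\pm1$, so that the wall-crossing is made of ordinary
blowups. Conversely, let $X'\to X$ be the blowup of a smooth center
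with ideal $I$, and let $M=\Spec_X\bigoplus_{n\in\Z}I^nt^n$, where
$I^n=\cO_X$ for $n\le0$. Then $[M/\C^*]$ has connected stabilizers and
contains both $X$ and $X'$ as open substacks.

Thus the weak factorization theorem (\cite[Theorem 0.3.1]{AKMW},
\cite{W}) says the following about two smooth projective
compactifications of $(\C^*)^d$ with simple normal crossing boundary.
Viewed as a family over the sphere $S^0$, they extend to a family over
the interval with connected stabilizers. The same extension problem for
$S^1$ concerns relations between factorizations, for $S^2$ relations
between relations, and so on. We show that it cannot always be solved.

\begin{thm}\label{thm:five}
Let $d=4$. There are an action of $T=(\C^*)^7$ on $B=(\PP^1)^{11}$ and
real ample linearizations $L_\theta$, depending continuously on
$\theta\in S^5$, such that
\begin{enumerate}
\item the stacks $[B^{ss}(L_\theta)/T]$ form a family of models over
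$S^5$, and all their stabilizers are connected;
\item this family extends to a family of models over the closed
$6$-ball;
\item every such extension contains a model with a disconnected
stabilizer.
\end{enumerate}
\end{thm}

The failure persists in higher dimension, and it is not cured by
admitting mild orbifolds. Let $\cC$ be a nonempty set of positive
integers which is closed under taking divisors. A \emph{$\cC$-model} is
a model in which the number of connected components of each stabilizer
belongs to $\cC$.

\begin{thm}\label{thm:all}
For every prime power $q>1$ there is an integer $d(q)$, with $d(2)=4$,
for which the following holds. If $q\notin\cC$ and $d\ge d(q)$, then
there is a family of $\cC$-models over a sphere which does not extend
to a family of $\cC$-models over the ball. It is obtained by varying
the linearization of one torus action on a product of projective lines.
\end{thm}

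For instance, $\cC$ may be $\{1\}$ or the set of odd numbers when
$d\ge4$, or $\{1,\dots,n\}$ when $d$ is large. A family is a continuous
map to the ordered set of models, given the topology in which the
downward closed subsets are open. This space is weakly equivalent to
the order complex \cite{Mc}. We therefore have

\begin{cor}
For $d\ge4$, the order complex of the models with connected stabilizers
is not contractible. For $d=4$ it has nonzero $\pi_5$.
\end{cor}

Hu and Keel \cite{HK} obtained factorization into weighted blowups from
the variation of GIT quotients, and Hu \cite{Hu} extended this to
varieties with finite quotient singularities. To pass from weighted to
ordinary blowups one has to remove the finite stabilizers. For one
parameter this is done by Morelli's $\pi$-desingularization (\cite{Mo},
\cite{W}) or by torification \cite{AKMW}. Our theorems show that this
step has no counterpart for an arbitrary number of parameters, so that
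orbifolds, as in \cite{Hu}, have to be kept. The main open problem of
the subject is strong factorization. It has been proved for threefolds
by Tschinkel and Zhang \cite{TZ}, and in weighted toric form by
Adiprasito and Pak \cite{AP}. We do not settle it in dimension four or
higher; see \S4.

The obstruction comes from the reduction theory of quadratic forms. The
forms $\sum\lambda_v\,v\otimes v$ supported on unimodular sets of
vectors fill the positive cone for $d\le3$, but for $d=4$ they miss the
interior of Voronoi's $D_4$ cone (see \cite{ER}, \cite{MV}). Lemma
\ref{lem:diag} is a special case of this known fact, and we prove it
with the coset minima of Conway and Sloane \cite{CS}. The use of a
volume form in Lemma \ref{lem:sigma} is the standard argument from the
theory of essential skeleta \cite{MN}. The new point is Proposition
\ref{prop:main}, which turns holes in this space of forms into
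obstructions to factorization.

\section{Proof of Theorem \ref{thm:five}}

Until Lemma \ref{lem:diag}, both $d$ and $\cC$ are arbitrary. Let $N$
be the cocharacter lattice of the torus $H$ with coordinates
$x_1,\dots,x_d$, and let $N^\vee$ be its dual. For a finite collection
$I$ of vectors of $N$, let $\ind(I)$ be the index of the subgroup that
they generate in its saturation. By the Smith normal form, $\ind(I)$ is
also the order of the torsion subgroup of the cokernel of the
evaluation map $N^\vee\to\Z^I$.

By a \emph{line} we mean a primitive vector of $N$, taken up to sign. A
finite set of lines is \emph{admissible} if $\ind(I)\in\cC$ for each of
its subsets $I$. The admissible sets form a simplicial complex. Let
$\cU$ be the complement, in this complex, of the subcomplex of sets
which do not span $N_\R$. A point of $\cU$ is thus a system of weights
$\lambda=(\lambda_v)$, with $\lambda_v\ge0$ and $\sum\lambda_v=1$,
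whose support is admissible and spans $N_\R$.

Each component $E$ of the divisor $D$ of a model gives a nonzero vector
\[
v(E)=(\ord_Ex_1,\dots,\ord_Ex_d)\in N,
\]
and hence a line.

\begin{lem}\label{lem:sigma}
One can attach to every $\cC$-model $\cX$ a set $\sigma(\cX)$,
consisting of the lines of some components of $D$, such that
\begin{enumerate}
\item $\sigma(\cX)$ is admissible and spans $N_\R$;
\item if $\cX'\le\cX$, then $\sigma(\cX')\subset\sigma(\cX)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix, once and for all, a vector $\nu\in N_\R$ which lies in no rational
hyperplane. We regard it as a monomial valuation of $K$. A \emph{lift}
of $\nu$ is a morphism $\Spec R\to\cX$, where $R$ is the ring of a real
valuation extending $\nu$ to some field $F\supset K$, which restricts
on $\Spec F$ to the map given by $K\subset F$. Let $\sigma(\cX)$ be the
set of lines of those components of $D$ which contain the closed point
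of some lift. Then (2) is clear. We prove (1) in three steps.

\emph{Step 1: one lift suffices.} Write $\C(M)=K(t_1,\dots,t_k)$, where
the $t_j$ are semi-invariants whose weights form a basis of the
character lattice $\Z^k$ of $T$. For $\eta\in\R^k$, let $\xi_\eta$ be
the valuation which is monomial in $(x,t)$ with weights $(\nu,\eta)$.
Choose an affine neighborhood of the center of $\nu$ on $M/\!/T$, and
let $\Spec A\subset M$ be its preimage. The algebra $A$ is generated by
finitely many semi-invariants $f_jt^{\chi_j}$ with $f_j\in K^*$. So
$\xi_\eta$ has a center on $\Spec A$ exactly when $\eta$ lies in
\[
\Lambda=\{\eta:\ \nu(f_j)+\langle\eta,\chi_j\rangle\ge0
\text{ for all }j\}.
\]
If $\sum n_j\chi_j=0$ with integers $n_j\ge0$, then
$\prod f_j^{n_j}\in A^T$, and so $\sum n_j\nu(f_j)\ge0$. By Farkas'
lemma, $\Lambda$ is nonempty. Choose $\eta_0$ in its relative interior,
and let $Z$ be the closure in $M$ of the center of $\xi_{\eta_0}$. This
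valuation defines a lift of $\nu$.

Any other lift factors through $M$, since $T$-torsors over a local ring
are trivial, and hence through $\Spec A$. The values of the $t_j$ then
give a point $\eta\in\Lambda$. The value of a semi-invariant element of
$A$ is a nonnegative affine function on $\Lambda$. If it is positive at
$\eta$, it is therefore positive at $\eta_0$. The ideal of a component
of $D$ is generated by semi-invariants. Hence the components that enter
into $\sigma(\cX)$ are exactly the components $D_1,\dots,D_c$ which
contain $Z$. Put $v_i=v(D_i)$. Then
$\nu=\sum\xi_{\eta_0}(D_i)\,v_i$, so the $v_i$ span $N_\R$.

\emph{Step 2: the structure of $M$ along $Z$.} We use two properties of
the log discrepancy $A_Y(\xi)$ of a quasi-monomial valuation $\xi$
centered on a smooth variety $Y$ \cite[\S5]{JM}. First, if $E$ is a
reduced simple normal crossing divisor, then $A_Y(\xi)\ge\xi(E)$.
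Equality holds if and only if $\xi$ is monomial in the local equations
of the components of $E$ at the generic point of a stratum. Second,
$A_Y(\xi)=A_{Y'}(\xi)+\xi(K_{Y'/Y})$ for a smooth modification
$Y'\to Y$.

Let $\omega=\bigwedge d\log x_i\wedge\bigwedge d\log t_j$. By the
second property, the number
\[
a(\xi)=A_Y(\xi)+\xi(\Div_Y\omega)
\]
does not depend on the smooth variety $Y$, birational to $M$, on which
$\xi$ has a center. Taking $Y=(\PP^1)^{d+k}$, we see from the first
property that $a(\xi)\ge0$, with equality exactly when $\xi$ is
monomial in $(x,t)$.

In particular, if $\omega$ has a pole along a prime divisor
$E\subset M$, then the pole is simple and $\ord_E$ is monomial in
$(x,t)$, so that $E$ is $T$-invariant. If $E$ were not a component of
$D$, then $\ord_E$ would be trivial on $K$, and $E$ would dominate
$M/\!/T$. This is impossible because the quotient is generically a
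torsor. Hence $\Delta=\Div_M\omega+D$ is effective, and both terms in
\[
a(\xi)=\bigl(A_M(\xi)-\xi(D)\bigr)+\xi(\Delta)
\]
are nonnegative. Since $a(\xi_{\eta_0})=0$, the subvariety $Z$ is a
component of $D_1\cap\dots\cap D_c$, and it is not contained in the
support of $\Delta$.

For $b\in\R_{\ge0}^c$, let $\xi^b$ be the valuation which is monomial
at $Z$ in the equations of the $D_i$, with weights $b_i$. The last
formula gives $a(\xi^b)=0$. So $\xi^b$ is also monomial in $(x,t)$. Its
weight vector is $\sum b_i\tilde v_i$, where
$\tilde v_i\in N\oplus\Z^k$ records the orders of $(x,t)$ along $D_i$.
Distinct $b$ give distinct valuations, so the $\tilde v_i$ are linearly
independent. If $\sum b_i\tilde v_i$ is a lattice point, then $\xi^b$
takes integer values, so the $b_i$ are integers. Thus
$\tilde v_1,\dots,\tilde v_c$ are part of a basis of $N\oplus\Z^k$.

\emph{Step 3: stabilizers.} Let $I\subset\{1,\dots,c\}$, and let $Z_I$
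be the component of $\bigcap_{i\in I}D_i$ which contains $Z$. Take
$b_i=0$ for $i\notin I$, and take the other $b_i$ positive and
$\Q$-linearly independent. The residue field of $\xi^b$ is $\C(Z_I)$.
As $\xi^b$ is monomial in $(x,t)$, this field is generated by the
monomials whose exponents lie in the sublattice
$W\subset N^\vee\oplus\Z^k$ orthogonal to all $\tilde v_i$, $i\in I$.
The stabilizer of a general point of $Z_I$ is the kernel of the action
of $T$ on $\C(Z_I)$. Its character group is therefore
\[
(N^\vee\oplus\Z^k)/(N^\vee+W)\cong
\operatorname{coker}(N^\vee\to\Z^I),
\]
where the isomorphism uses Step 2. So this stabilizer has
$\ind(v_i:i\in I)$ components, and this number lies in $\cC$. Replacing
the $v_i$ by primitive vectors replaces it by one of its divisors.
Hence $\sigma(\cX)$ is admissible.
\end{proof}

We next go in the opposite direction, from weights to models. Let
$\lambda:S^m\to\cU$ be continuous. Choose a finite set $S$ of lines
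which generates $N$ and contains the support of every
$\lambda(\theta)$, and choose a sign for each of these lines. The
surjection $\Z^S\to N$ gives a homomorphism $(\C^*)^S\to H$. Its kernel
$T$ is a torus of rank $|S|-d$, and it acts on $B=(\PP^1)^S$.

For $a\in\R_{>0}^S$, the box $\prod_{v\in S}[-a_v,a_v]$ defines a real
ample linearization $L(a)$ on $B$. The faces of the box correspond to
the $(\C^*)^S$-orbits of $B$. An orbit is $T$-semistable if and only if
its closed face meets the subspace $N^\vee_\R\subset\R^S$. The quotient
is the projective toric variety of the polytope
\[
P(a)=\{y\in N^\vee_\R:\ |\langle v,y\rangle|\le a_v
\text{ for all }v\in S\}.
\]
The semistable locus depends on $a$ through finitely many rational
linear inequalities, so it also occurs for a rational $a$. The points
of the open orbit are stable, because $0$ is interior to the box, and
$T$ acts freely on them. Hence
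\[
\cX(a)=[B^{ss}(L(a))/T]
\]
is a model. For a given face, being disjoint from $N^\vee_\R$ is an
open condition on $a$. So the $\cX(a)$ form a family over the convex
set $\R^S_{>0}$.

\begin{prop}\label{prop:main}
Put $a_v(\theta)=1/(\lambda_v(\theta)+\epsilon)$ with $\epsilon>0$
sufficiently small. Then $\cX_\theta=\cX(a(\theta))$ is a family of
$\cC$-models over $S^m$. If it extends to a family of $\cC$-models over
the ball, then $\lambda$ is null-homotopic in $\cU$.
\end{prop}

\begin{proof}
The function $y\mapsto\max_v\lambda_v(\theta)|\langle v,y\rangle|$ is a
norm on $N^\vee_\R$. It depends continuously on $\theta$, and it is at
most $1$ on $P(a(\theta))$. So these polytopes are bounded
independently of $\theta$ and $\epsilon$. For small $\epsilon$ it
follows that $|\langle v,y\rangle|<a_v(\theta)=1/\epsilon$ on
$P(a(\theta))$ whenever $\lambda_v(\theta)=0$.

Consequently, at a semistable point, the set $I\subset S$ of
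coordinates equal to $0$ or $\infty$ is contained in
$\supp\lambda(\theta)$. The stabilizer of the point is the kernel of
$(\C^*)^I\to H$, which has $\ind(I)$ components. So $\cX_\theta$ is a
$\cC$-model. The two boundary divisors of $B$ indexed by $v$ have the
line $v$, and so we also obtain
\begin{equation}\label{eq:supp}
\sigma(\cX_\theta)\subset\supp\lambda(\theta)
\qquad(\theta\in S^m).
\end{equation}

Suppose that the family extends over the ball. By Lemma
\ref{lem:sigma}, each point $\theta$ of the ball has an open
neighborhood $V_\theta$ on which
$\sigma(\cX_{\theta'})\subset\sigma(\cX_\theta)$. If $\theta$ is
interior, we take $V_\theta$ disjoint from $S^m$. If $\theta\in S^m$,
we take it so small that
$\supp\lambda(\theta)\subset\supp\lambda(\theta')$ for all
$\theta'\in V_\theta\cap S^m$.

Triangulate the ball so that each simplex lies in some $V_\theta$. For
a vertex $u$, let $f(u)$ be the system of equal weights on
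$\sigma(\cX_u)$, and extend $f$ linearly over the simplices. On a
simplex contained in $V_\theta$, the support of $f$ lies in the
admissible set $\sigma(\cX_\theta)$. At each point it also contains a
spanning set $\sigma(\cX_u)$. So $f$ maps the ball continuously to
$\cU$.

A simplex through $\theta'\in S^m$ lies in some $V_\theta$ with
$\theta\in S^m$. By \eqref{eq:supp},
\[
\supp f(\theta')\subset\sigma(\cX_\theta)\subset
\supp\lambda(\theta)\subset\supp\lambda(\theta').
\]
Hence the linear homotopy from $f|_{S^m}$ to $\lambda$ stays in $\cU$.
\end{proof}

For the rest of this section let $d=4$ and $\cC=\{1\}$. A spanning set
of lines is then admissible if and only if any four independent members
form a basis of $N$. We identify
\[
N=\Z^4+\Z\cdot\tfrac12(1,1,1,1),\qquad
N^\vee=\{y\in\Z^4:\ y_1+y_2+y_3+y_4\text{ is even}\},
\]
and we use the standard inner product on $\R^4$. To $\lambda\in\cU$ we
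attach the positive definite quadratic form
$Q_\lambda(y)=\sum\lambda_v\langle v,y\rangle^2$.

\begin{lem}\label{lem:diag}
The form $Q_\lambda$ is never diagonal.
\end{lem}

\begin{proof}
Suppose that $Q_\lambda=\sum\mu_iy_i^2$, so that all $\mu_i>0$. Every
nonzero $v\in N$ has $|v|\ge1$. Taking traces gives
$\sum\mu_i=\sum\lambda_v|v|^2\ge1$. Let $\Sigma$ be the sum of the
minima of $Q_\lambda$ on the sixteen cosets of $2N^\vee$ in $N^\vee$.
We estimate $\Sigma$ in two ways.

For $y\in N^\vee$, consider the polytope of all $z\in N^\vee_\R$ with
\[
\lfloor\langle v,y\rangle/2\rfloor\le\langle v,z\rangle\le
\lceil\langle v,y\rangle/2\rceil\qquad(v\in\supp\lambda).
\]
It contains $y/2$, and by admissibility its vertices lie in $N^\vee$.
If $z$ is a vertex, then $\langle v,y-2z\rangle\in\{0,\pm1\}$ for all
$v\in\supp\lambda$. So the minimum on the coset of $y$ is at most the
sum of those $\lambda_v$ for which $\langle v,y\rangle$ is odd. A
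primitive vector is odd on exactly eight cosets. Hence $\Sigma\le8$.

On the other hand, reduce the coordinates of $y$ modulo $2$. This maps
the sixteen cosets two-to-one onto the eight vectors of even weight in
$(\Z/2)^4$. So each coordinate $y_i$ is odd on eight cosets, and it
contributes at least $\mu_i$ to the minimum on each of them. The coset
of $(2,0,0,0)$ has no odd coordinate, but its minimum is positive,
since it does not contain $0$. Hence $\Sigma>8\sum\mu_i\ge8$, a
contradiction.
\end{proof}

Let $\off(Q)\in\R^6$ be the vector of entries $Q_{ij}$, $i<j$, of the
matrix of a quadratic form $Q$. By the lemma, we have a continuous map
\[
\Phi:\cU\to\R^6\setminus\{0\},\qquad\Phi(\lambda)=\off(Q_\lambda).
\]
It remains to find a sphere in $\cU$ on which $\Phi$ has degree one.

The unit vectors of $N$ give twelve lines, which fall into three
orthonormal frames. The frame $F_0$ is $\{e_1,e_2,e_3,e_4\}$. The
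frames $F_+$ and $F_-$ consist of the lines
$\frac12(\pm1,\pm1,\pm1,\pm1)$ for which the product of the signs is
$+1$ and $-1$, respectively. Vectors from different frames have inner
product $\pm\frac12$. Since $N$ has covolume $\frac12$, Hadamard's
inequality shows that four independent unit vectors have index at most
$2$, with equality only if they form one of the three frames. Thus a
spanning set of these lines is admissible as soon as it omits a member
of each frame.

For $v\in F_\pm$, the four vectors $\off(v\otimes v)$ are the vertices
of a regular tetrahedron centered at the origin of the
three-dimensional space
\[
Q_{12}=\pm Q_{34},\qquad Q_{13}=\pm Q_{24},\qquad Q_{14}=\pm Q_{23}.
\]
These two spaces are complementary in $\R^6$. So every $\theta$ in the
unit sphere $S^5\subset\R^6$ has a unique expression
\[
\theta=\sum_{v\in F_+\cup F_-}c_v(\theta)\off(v\otimes v),
\qquad\min_{v\in F_+}c_v(\theta)=\min_{v\in F_-}c_v(\theta)=0,
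\]
and the functions $c_v$ are continuous. Put $c_v=1$ for
$v=e_1,e_2,e_3$. Let $\lambda(\theta)$ be the resulting system of
weights on the eleven lines
\[
S=\{e_1,e_2,e_3\}\cup F_+\cup F_-,
\]
rescaled to have sum $1$. Its support omits a member of each frame. It
spans $N_\R$, because $\theta\ne0$ forces it to meet $F_+\cup F_-$.
Hence $\lambda$ maps $S^5$ to $\cU$.

By construction, $\Phi(\lambda(\theta))$ is a positive multiple of
$\theta$. So $\lambda$ is not null-homotopic. The set $S$ generates
$N$, and Proposition \ref{prop:main}, with $L_\theta=L(a(\theta))$,
gives parts (1) and (3) of Theorem \ref{thm:five}. Part (2) holds
because $\R^S_{>0}$ is convex. \qed

\section{Proof of Theorem \ref{thm:all}}

Write $q=p^r$ with $p$ prime. No multiple of $q$ belongs to $\cC$. The
space $\cU$ is nonempty, and it retracts by deformation onto the order
complex $\cU'$ of the spanning admissible sets. By Proposition
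\ref{prop:main} and Whitehead's theorem, it is enough to show that
$\cU'$ is not contractible.

If two primitive vectors $v\ne\pm v'$ are congruent modulo $qN$, then
$q$ divides $\ind(v,v')$. So an admissible set has at most $q^d$
elements, and $\cU'$ has finite dimension. By Smith's theorem (see
\cite[\S VII.10]{Br}), a finite $p$-group acting simplicially on a
contractible complex of finite dimension has a fixed point. It
therefore suffices to find a $p$-group $G$ acting on $N$ which
preserves no spanning admissible set.

Let $\zeta$ be a primitive $p$-th root of unity. Put $\cO=\Z[\zeta]$
and $\pi=1-\zeta$, so that $\cO/\pi\cO=\Z/p$. Let
$G\subset\langle\zeta\rangle^s\subset\cO^s$ be a multiplicative group
whose $s$ coordinate characters are nontrivial and have distinct
kernels. These characters and the trivial one give a surjection
\begin{equation}\label{eq:onto}
\Q[G]\longrightarrow\Q\times\Q(\zeta)^s .
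\end{equation}
Let $R\subset\cO^s$ be the additive span of $G$, and put
\[
L=\{z\in\cO^s:\ z_1\equiv\dots\equiv z_s\bmod\pi\}=R+\pi\cO^s .
\]
By \eqref{eq:onto}, $R$ has finite index in $L$.

\begin{lem}\label{lem:group}
Suppose that $q$ divides $[L:R]$. Let $N=L^{\oplus r}\oplus\Z^e$, with
$G$ acting trivially on $\Z^e$. Then every $G$-invariant finite set of
lines which spans $N_\R$ has a subset $I$ with $q\mid\ind(I)$.
\end{lem}

\begin{proof}
Consider the surjection $N\to(L/\pi\cO^s)^{\oplus r}=(\Z/p)^r$. If the
whole set lies in its kernel, we may take $I$ to be the whole set.

Otherwise the set contains a vector $v=(u,w)$, with
$u\in L^{\oplus r}$ and $w\in\Z^e$, such that some component of $u$ has
all its $s$ coordinates nonzero. Then the map $z\mapsto zu$, given by
coordinatewise multiplication in each component, is injective on
$\cO^s$. Let $\Gamma\subset N$ be generated by the orbit $Gv$, and let
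$\Gamma'=(\pi\cO^s)u\subset L^{\oplus r}$.

By \eqref{eq:onto}, $\Gamma'$ lies in the rational span of $\Gamma$. So
$\Gamma'/(\Gamma\cap\Gamma')$ is a subgroup of the torsion of
$N/\Gamma$. The projection of $\Gamma$ to $L^{\oplus r}$ is $Ru$, whence
$\Gamma\cap\Gamma'\subset(R\cap\pi\cO^s)u$. Thus
$\Gamma'/(\Gamma\cap\Gamma')$ surjects onto
\[
\pi\cO^s/(R\cap\pi\cO^s)\cong L/R .
\]
It follows that $q$ divides $\ind(Gv)$.
\end{proof}

For $q=2$, take $s=4$, and let $G$ be the group of sign vectors with
product $1$. Then $R$ is spanned by the rows of a Hadamard matrix and
has index $16$ in $\Z^4$, while $L$ has index $8$. The lemma applies to
a lattice $N$ of any rank $d\ge4$. So we may take $d(2)=4$.

In general, choose $g$ such that $s=(p^g-1)/(p-1)\ge g+r+1$. Embed
$G=(\Z/p)^g$ in $\langle\zeta\rangle^s$, using one character for each
subgroup of index $p$. The group $L/\pi^2\cO^s$ has order $p^{s+1}$.
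For $\gamma,\gamma'\in G$ we have
\[
\gamma\gamma'-1\equiv(\gamma-1)+(\gamma'-1)\pmod{\pi^2}.
\]
So the image of $R$ in $L/\pi^2\cO^s$ is generated by $1$, whose order
divides $p^2$, and by $g$ elements $\gamma-1$, whose orders divide $p$.
This image has order at most $p^{g+2}$. Hence $[L:R]$ is divisible by
$p^{s-g-1}$, and so by $q$. The lemma now proves the theorem with
$d(q)=rs(p-1)$. \qed

\section{Torus Actions with Connected Stabilizers}

In \cite{HK} and \cite{Hu}, a factorization is obtained by placing the
given varieties among the GIT quotients of a single smooth projective
variety. For our spheres, no such variety with a torus action and
normal crossing boundary can have connected stabilizers.

\begin{cor}
Let a torus $T'$ act faithfully, with connected stabilizers, on a
smooth projective variety $B'$ with $\C(B')^{T'}=K$. Assume that the
zeros and poles of the $x_i$ form a simple normal crossing divisor.
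Then the family of Theorem \ref{thm:five}, or of Theorem \ref{thm:all}
with $\cC=\{1\}$, is not of the form $[B'^{\,ss}(L'_\theta)/T']$ for
continuously varying real ample linearizations $L'_\theta$ with
nonempty stable loci.
\end{cor}

\begin{proof}
The Hilbert--Mumford weights are linear in the linearization. So a
general point which is stable for two linearizations is stable along
the segment joining them, and the ample linearizations with nonempty
stable locus form a convex set. The corresponding semistable stacks are
models with connected stabilizers, and they form a family over this set
\cite{DH}. Any sphere in it would therefore bound a ball of such
models.
\end{proof}

We end with the limits of the method. For $\cC=\{1\}$, the map
$\lambda\mapsto Q_\lambda$ identifies $\cU$ with the projectivized
matroidal locus in the cone of positive definite forms \cite{MV}. For
$d\le3$ this locus is the whole cone, so our obstruction vanishes. We
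do not know whether every family over a sphere extends in those
dimensions. The proof of Lemma \ref{lem:sigma} uses both that the group
is a torus and that $D$ has normal crossings. Both conditions hold for
the factorizations of \cite{AKMW}, and we make no claim without them.

Finally, Theorem \ref{thm:five} does not contradict Oda's strong
factorization conjecture. That conjecture would give a common iterated
blowup of the finitely many smooth toric fourfolds on our sphere. The
theorem shows that the sequences of blowups leading to it, if they
exist, cannot be fitted together over the whole sphere by
wall-crossings with connected stabilizers.

\end{document}
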